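\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ray}{ray}
\DeclareMathOperator{\fct}{fct}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{The hypermetric cone on many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The hypermetric cone $HYP_n$ is cut out by the inequalities $\sum_{i<j}b_ib_jd_{ij}\leq 0$, where $b$ runs over the integer vectors of sum $1$. Its extreme rays come from extreme (or perfect) Delaunay polytopes, which have been classified up to dimension seven. We find the order of growth of the logarithm of their number: both the number of $n$-dimensional extreme Delaunay polytopes and the number of extreme rays of $HYP_n$ lie between
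\[
n^{(5/8-o(1))n^2}\quad\mbox{and}\quad n^{(5/4+o(1))n^2}.
\]
We show also that $HYP_n$ has $n^{(1/2+o(1))n^2}$ facets, and that the largest $|b_i|$ occurring in a facet is $n^{(1/2+o(1))n}$.
\end{abstract}

\section{Introduction}
The {\em hypermetric cone} $HYP_n$ consists of the solutions $d=(d_{ij})_{1\leq i<j\leq n}$ of the system
\begin{equation}\label{hyp}
\sum_{i<j}b_ib_jd_{ij}\leq 0,\qquad b\in\Z^n,\quad b_1+\dots+b_n=1 .
\end{equation}
It lies between the cut cone and the metric cone; our general reference is \cite{DL}. Finitely many of the inequalities (\ref{hyp}) suffice \cite{DGL93}, and by a theorem of Lov\'asz (\cite{DL}, chapter 14) those defining facets have $|b_i|\leq n!\,2^n\binom{2n}{n}^{-1}=n^ne^{O(n)}$. The extreme rays of $HYP_n$ come from extreme Delaunay polytopes \cite{DGL92}. Denote by $\ray(n)$ and $\fct(n)$ the numbers of extreme rays and of facets of $HYP_n$, and by $\ext(n)$ the number of $n$-dimensional extreme Delaunay polytopes up to similarity.

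Dutour and Deza \cite{DD01} proved that $\ray(7)=37170$ and deduced that $\ext(1)=\ext(6)=1$, while $\ext(n)=0$ for $2\leq n\leq5$. Later, Dutour Sikiri\'c \cite{Du17} obtained $\ext(7)=2$, and $HYP_8$ was computed in \cite{DD15}: it has $242695427$ extreme rays and $298592$ facets. In dimension eight, $27$ extreme polytopes are listed in \cite{DER}. For general $n$ there are several infinite series (see \cite{Du05,EOR,DR}), each with polynomially many members in a given dimension. We know of no earlier superpolynomial lower bound for $\ext(n)$.

In sections \ref{lower} and \ref{upper} we extend the enumeration, asymptotically, to all dimensions:
\begin{equation}\label{main}
\Bigl(\frac58-o(1)\Bigr)n^2\log n\ \leq\ \log\ext(n),\ \log\ray(n)\ \leq\ \frac54\,n^2\log n+O(n^2).
\end{equation}
The upper bound holds even for the number of all affine types of Delaunay polytopes and of all faces of $HYP_n$. In section \ref{facets} we show that
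\begin{equation}\label{main2}
\log\fct(n)=\frac12\,n^2\log n+O(n^2),
\end{equation}
and we replace the bound of Lov\'asz by $n^{n/2}e^{O(n)}$, which is best possible. So, $\ray(n)\geq\fct(n)^{5/4-o(1)}$. Counting orbits under $Sym(n)$ changes neither (\ref{main}) nor (\ref{main2}).

The closest earlier results concern perfect quadratic forms, the homogeneous analogues of extreme Delaunay polytopes. Van Woerden \cite{vW} bounded their number by $\exp(O(n^2\log n))$, and section \ref{upper} adapts his volume argument. Moshchevitin \cite{Mo} obtained the lower bound $\exp(\frac12n^2\log n-O(n^2))$ from superlattices of prime index of $A_n$ which have no new minimal vectors. We use this Minkowski--Hlawka argument too. By itself it gives no new polytope, only new lattices for the same polytope, a phenomenon studied in \cite{DR}. We stack several Delaunay cells so that the vertices generate the superlattice, and we get beyond the constant $\frac12$ by encoding many orderings of coordinates in these cells.

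\section{Hypermetrics and Delaunay polytopes}\label{tools}
Write $e_i$ for the unit vectors, $\mathbf 1$ for the all-ones vector and $\sigma(x)$ for the sum of the coordinates of $x$. Let $\Lambda$ be a translate of a lattice $L$ of full rank. A subset {\em generates} $\Lambda$ if its integer affine combinations form $\Lambda$. A {\em quadratic function} is a polynomial $f$ of degree at most two; its quadratic part is denoted by $Q_f$. Call $f$ {\em empty on $\Lambda$} if $Q_f$ is positive definite and $f\geq0$ on $\Lambda$, and put $Z(f)=\{x\in\Lambda: f(x)=0\}$.

If $Z(f)$ spans the space affinely, then it is the vertex set of a {\em Delaunay polytope} for the Euclidean structure $Q_f$. This polytope is {\em extreme} if every quadratic function vanishing on $Z(f)$ is a multiple of $f$. Equivalently, all its affine images which are Delaunay polytopes of the same dimension are obtained by similarities.

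If a quadratic function $f$ vanishes at $v_1,\dots,v_N$, then
\begin{equation}\label{ident}
f\Bigl(\sum_i b_iv_i\Bigr)=-\sum_{i<j}b_ib_j\,d_{ij}\quad\mbox{for }\sigma(b)=1,\quad\mbox{where } d_{ij}=Q_f(v_i-v_j).
\end{equation}
Denote this vector $d$ by $d_f$. It is a hypermetric when the $v_i$ lie in $\Lambda$ and $f\geq0$ on $\Lambda$. We use the following known facts (\cite{As,DGL92,DGL93}; see chapters 13--15 of \cite{DL}).
\begin{enumerate}
\item[(A)] An $n$-dimensional Delaunay polytope has at most $2^n$ vertices.
\item[(B)] Every $d\in HYP_N$ equals $d_f$ for some vertices $v_1,\dots,v_N$, not necessarily distinct, of a Delaunay polytope of dimension less than $N$, which generate its lattice. If $d$ spans an extreme ray, then the polytope is extreme.
\item[(C)] $HYP_N$ is pointed, full-dimensional and defined by finitely many inequalities (\ref{hyp}).
\end{enumerate}
Three elementary remarks will also be needed.
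\begin{enumerate}
\item[(D)] If $f$ is empty on $\Lambda$ and a quadratic function $h$ is non-negative on $Z(f)$, then for small $\varepsilon>0$ the function $f+\varepsilon h$ is empty, with zero set $\{x\in Z(f):h(x)=0\}$. Indeed, $f(x)\geq\delta(1+|x|^2)$ on $\Lambda\setminus Z(f)$ for some $\delta>0$.
\item[(E)] A quadratic function vanishing at $0$, at all $e_i$ and at all $e_i+e_j$ ($i\neq j$) is a linear combination of the $x_i(x_i-1)$. Indeed, a multilinear one is zero.
\item[(F)] If $p\geq\sqrt m$, then a ball of radius $R\geq1$ contains at most $(9pR/\sqrt m)^m$ points of a translate of $\frac1p\Z^m$. Indeed, the cubes of side $1/p$ around these points lie in a ball of radius $2R$.
\end{enumerate}

\begin{proposition}\label{decomp}
Let $f$ be empty on $\Lambda$, and let $v_1,\dots,v_N\in Z(f)$ generate $\Lambda$. Then $f$ is a sum of quadratic functions $F$ such that $F\geq0$ on $\Lambda$, $F=0$ on $Z(f)$ and $d_F$ spans an extreme ray of $HYP_N$.
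\end{proposition}
\begin{proof}
Write $d_f$ as a sum of generators of extreme rays. For a summand $d$, consider $P(b)=-\sum_{i<j} b_ib_jd_{ij}$ on the hyperplane $\sigma(b)=1$. At integer points $P$ is non-negative, and it is zero if $\sum b_iv_i\in Z(f)$. If $a$ is an integer affine dependency of the $v_i$, then the affine function $P(b+a)-P(b)$ vanishes at every $e_i$, hence identically. Such $a$ span all affine dependencies, and $P$ is a polynomial. So, $F(\sum b_iv_i)=P(b)$ defines a quadratic function with the required properties.
\end{proof}

The next construction is a lamination, or Cayley embedding; see \cite{Du05} for an earlier use of laminations in this subject.

\begin{proposition}\label{stack}
Let $f_1,\dots,f_T$ be empty on $\Lambda$ and have the same quadratic part. Then there is a function $f$, empty on $\Lambda\times\{s\in\Z^T:\sigma(s)=1\}$, with $f(\cdot,e_\tau)=f_\tau$ and $Z(f)=\bigcup_\tau Z(f_\tau)\times\{e_\tau\}$.
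\end{proposition}
\begin{proof}
Write $f_\tau=Q+\ell_\tau$ with $\ell_\tau$ affine, and put $f(x,s)=Q(x)+\sum s_\tau\ell_\tau(x)+C(|s|^2-1)$. The minimum over real $x$ of the first two terms is a quadratic function of $s$. If $s$ is not one of the $e_\tau$, then $|s|^2-1\geq|s|^2/2$. So, for large $C$, we have $f>0$ for all such $s$, and $Q_f$ is positive definite.
\end{proof}

\begin{proposition}\label{super}
Let $\Lambda\subset\R^n$ be a translate of $L$, and let $p$ be a prime.
\begin{enumerate}
\item[(i)] If a set $\Omega$ contains at most $p^{n-1}/2$ points of $\Lambda+\frac1pL$, then at least $p^{n-1}/2$ superlattices $L'\supset L$ of index $p$ satisfy $(\Lambda+L')\cap\Omega\subset\Lambda$.
\item[(ii)] Let $L'\supset L$ have index $p$, let $Q$ be positive definite and $\xi\in\Lambda$. Then some function with quadratic part $Q$ is empty on $\Lambda+L'$ and has zero set $\{\xi,\xi+u\}$, where $L'=L+\Z u$.
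\end{enumerate}
\end{proposition}
\begin{proof}
(i) (Compare \cite{Mo}, Lemma 5.) There are $(p^n-1)/(p-1)\geq p^{n-1}$ superlattices $L'$, and a point outside $\Lambda$ lies in at most one of the sets $\Lambda+L'$.

(ii) Let $u$ minimize $Q$ on $L'\setminus L$, and take $Q(x-\xi-u/2)-Q(u/2)$. Suppose that it is non-positive at $\xi+v$ with $v\in L'\setminus\{0,u\}$. Then $Q(v)+Q(u-v)\leq Q(u)$. So, $v$ and $u-v$ are shorter than $u$ and lie in $L$, contradicting $u\notin L$.
\end{proof}

Finally, we need extreme polytopes of bounded radius. The following ones are of the kind found by Erdahl, Ordine and Rybnikov \cite{EOR}; we prove what we use. For $m\geq40$ put $q=\lfloor m/4\rfloor$ and
\[
M=\Z^m+\Z\,\frac{\mathbf 1}{q},\qquad c=\frac{\mathbf 1}{2q},\qquad \beta=\frac{q-1}{m-3q},\qquad g(x)=\sum_i x_i(x_i-1)+\beta(\sigma(x)-1)(\sigma(x)-2).
\]
The gradient of $g$ vanishes at $c$. With $\theta=\sigma(c)\in[2,\frac94)$ we get
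\begin{equation}\label{gform}
g(x)=|x-c|^2+\beta(\sigma(x)-\theta)^2+g(c),\qquad g(c)>-\theta>-\tfrac94 .
\end{equation}

\begin{proposition}\label{gadget}
Let $X$ be the set of all $e_i$ and $e_i+e_j$ $(i\neq j)$.
\begin{enumerate}
\item[(i)] $g$ is empty on $M$ and $Z(g)=X\cup(2c-X)$. Some $m+2$ points of $Z(g)$ generate $M$.
\item[(ii)] Every quadratic function vanishing on $Z(g)$ is a multiple of $g$.
\item[(iii)] There is $v\in\frac12M$ with $g>0$ on $M+v$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x^\perp$ be the projection of $x$ orthogonally to $\mathbf 1$. Then $g(x)=|x^\perp|^2+(\beta+\frac1m)(\sigma(x)-\theta)^2+g(c)$.

(i) On $\Z^m$ we have $g\geq0$, with zero set $X$. Write $x\in M$ as $z+\frac jq\mathbf 1$ with $z\in\Z^m$, $j\in\Z$ and $|\sigma(z)|\leq m/2$. By the symmetry $x\mapsto2c-x$ we may assume that $s=\sigma(z)\geq0$. If $s\geq3$, then $|x^\perp|^2\geq s-s^2/m\geq3-9/m>\frac94$, so $g(x)>0$. If $s\leq2$, then $|\sigma(x)-\theta|=|s+(2j-1)\theta|\geq\theta-s$, so $g(x)\geq g(z)\geq0$. Here $g(x)=0$ forces $z\in X$ and then $j=0$. The points $e_1,\dots,e_m$, $e_1+e_2$, $2c-e_1$ generate $M$.

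(ii) By (E), a function vanishing on $X$ has the form $h=\sum a_ix_i(x_i-1)+b(\sigma-1)(\sigma-2)$. If $h$ vanishes on $Z(g)$, then the affine function $h(x)-h(2c-x)$ is zero on $X$, hence everywhere. So, the gradient of $h$ vanishes at $c$, which gives $a_i=b/\beta$ for all $i$.

(iii) Take $v=\frac12(e_1+\dots+e_{20})$. For $x\in M+v$ we have $|x^\perp|^2\geq\frac12\sum_{i\leq20}(x_i-x_{i+20})^2\geq\frac52$.
\end{proof}

\section{Constructing extreme rays of $HYP_n$}\label{lower}
We will build many Delaunay polytopes which need not be extreme, and take for each a suitable summand $F$ from Proposition \ref{decomp}. The point is to show that $F$ still determines almost all of the data of the construction.

Fix $r\geq2$, and let $k$ be a large multiple of $4$. In the construction, implied constants may depend on $r$. Put
\[
D=\{z\in\Z^{k+3}:\sigma(z)\equiv2 \bmod 4\},\quad B=D\cap\{0,1\}^{k+3},\quad J=\{\pm(e_i+e_j):i\neq j\}\subset D.
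\]
The functions $\sum z_j(z_j-1)$ and $|z|^2-2$ are empty on $D$, with zero sets $B$ and $J$. Let $\omega=e_{k+1}+e_{k+2}$, and let $U\subset B$ consist of the points $\omega+\sum_{j\in S}e_j$ with $S\subset\{1,\dots,k\}$ and $|S|$ divisible by $4$.

A {\em ranking} is a vector $\pi\in\{1,\dots,k/4\}^k$ in which every value occurs four times. There are $k!/24^{k/4}=k^ke^{O(k)}$ rankings. Put
\[
\varphi_\pi(z)=4-\sigma(z)^2+8\sum_{j\leq k}\pi_jz_j .
\]
At a point of $U$ with $|S|=4a$ this equals $8\sum_{j\in S}\pi_j-16a(a+1)$. So, $\varphi_\pi\geq0$ on $U$, with equality exactly for the sets $S=\{j:\pi_j\leq a\}$, $0\leq a\leq k/4$. Call these zeros the {\em chain} of $\pi$. Chains are a coarse version of the simplices of the classical staircase triangulation of the cube.

\begin{proposition}\label{block}
\begin{enumerate}
\item[(i)] Let two quadratic functions on $\R^{k+3}$ have the same quadratic part $Q$. Suppose that the first vanishes on $\{z\in B:\sigma(z)\in\{2,k+2\}\}$ and the second on $J$. Then $Q=\alpha|z|^2-\gamma\sigma(z)^2$ for some $\alpha,\gamma$.
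\item[(ii)] Let $\gamma(4-\sigma(z)^2)+\sum_{j=1}^k\lambda_jz_j+\lambda_0$ be non-negative on $U$ and zero on the chain of $\pi$. Then $\lambda_0=0$, $\gamma\geq0$ and $|\lambda_j-8\gamma\pi_j|\leq24\gamma$ for $1\leq j\leq k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $h$ be the first function. Choose an affine $\ell$ such that $h-(\sigma-2)\ell$ vanishes at $0$ and at all $e_j$. By (E), $h=\sum\alpha_jz_j(z_j-1)+(\sigma-2)\ell$. Then $\ell$ vanishes at all points $\mathbf 1-e_j$, so $\ell=\gamma(k+2-\sigma)$ and $Q=\sum\alpha_jz_j^2-\gamma\sigma^2$. The second function shows that $Q(e_i+e_j)$ is the same for all $i\neq j$. Hence the $\alpha_j$ are equal.

(ii) The value at $\omega$ gives $\lambda_0=0$. Consecutive points of the chain show that the four $\lambda_j$ with $\pi_j=a$ have mean $8\gamma a$. Exchanging one element in a set of the chain gives $\lambda_j\leq\lambda_{j'}$ whenever $\pi_j<\pi_{j'}$. So, $\gamma\geq0$. By comparison with a neighbouring group, the four deviations $\lambda_j-8\gamma a$ are all at most $8\gamma$, or all at least $-8\gamma$. As their sum is zero, the bound follows.
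\end{proof}

The construction and its analysis consist of the following steps.

\medskip\noindent{\bf 1. The lattice.} Take $M$ and $g$ from Proposition \ref{gadget} with $m=rk$. Let $\Lambda=M\times D^r\times\Z^2$, with points $(z^0,z^1,\dots,z^r,t)$. It is a translate of a lattice $L$ of dimension $n_0=2rk+3r+2$. Put
\[
g_0=g(z^0)+\frac1k\sum_{l=1}^r\sum_jz^l_j(z^l_j-1)+t_1(t_1-1)+t_2(t_2-1).
\]
For $1\leq l\leq r$, obtain $g_l$ from $g_0$ by replacing $\sum_jz^l_j(z^l_j-1)$ with $|z^l|^2-2$. These $r+1$ functions are empty on $\Lambda$ and have the same quadratic part. We have $Z(g_0)=Z(g)\times B^r\times\{0,1\}^2$, and in $Z(g_l)$ the $l$-th factor $B$ is replaced with $J$. All these sets contain $\xi=(e_1,\omega,\dots,\omega,0)$.

\medskip\noindent{\bf 2. The first datum: a superlattice.} Let $\Omega=\bigcup_{l=0}^r\{g_l\leq0\}$. The contribution of each factor to $g_l$ is at least $-\frac94$. So, by (\ref{gform}), on $\Omega$ we have $|z^0-c|=O(1)$, $|t|=O(1)$ and $|z^l|=O(\sqrt k)$ for $l\geq1$. Since $M$ consists of $q$ cosets of $\Z^{rk}$, remark (F) shows that for $p\geq\sqrt{n_0}$ the set $\Omega$ contains at most $p^{n_0}k^{-rk/2}e^{O(k)}$ points of $\Lambda+\frac1pL$. By Bertrand's postulate, Proposition \ref{super}(i) applies to a prime $p$ with
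\[
\log p=\tfrac12rk\log k-O(k).
\]
Fix this $p$, and choose one of the at least $p^{n_0-1}/2$ resulting lattices $L'$. The $g_l$ remain empty on $\Lambda'=\Lambda+L'$, with the same zeros.

\medskip\noindent{\bf 3. The second datum: rankings.} Put $k_0=rk$ and $k_h=k$ for $h\geq1$. For $1\leq i\leq k_h$, put $y^0_i=e_i\in Z(g)$ and, if $h\geq1$, $y^h_i=e_i+e_{k+1}\in B$. Define two opposite rankings by $\rho_j=\lceil j/4\rceil$ and $\rho'_j=k/4+1-\rho_j$, and let $\kappa=\lfloor\sqrt k\rfloor$.

For all $0\leq h<l\leq r$ and $1\leq i\leq k_h$, choose a ranking $\pi^{hl}_i=(\pi^{hl}_{ij})_j$. It must be $\rho$ for $i\leq\kappa$ and $\rho'$ for $\kappa<i\leq2\kappa$; the others are arbitrary. Put $\mu=\max_U(\varphi_\rho-2\varphi_{\rho'})$. It is positive, because some point of the chain of $\rho'$ is not in the chain of $\rho$. Define
\[
H=\sum_{l=1}^r\bigl(4-\sigma(z^l)^2\bigr)+8\sum_{h<l}\ \sum_{i\leq k_h,\,j\leq k}\pi^{hl}_{ij}z^h_iz^l_j+8(t_1+t_2)\sum_{l=1}^r\sum_{j\leq k}(\rho'_j-\rho_j)z^l_j+\mu t_1t_2 .
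\]

\medskip\noindent{\bf 4. The cells.} Each line of the following table, for $1\leq l\leq r$ and $0\leq h<l$, gives a subset of a base set and a function on it. The factors which are not mentioned keep their values from $\xi$.
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
type&base&subset&function\\
\hline
$(a)$&$Z(g_0)$&$z^0\in Z(g)$&$0$\\
$(b_l)$&$Z(g_0)$&$z^l\in B$&$(\sigma(z^l)-2)(k+2-\sigma(z^l))$\\
$(c_l)$&$Z(g_l)$&$z^l\in J$&$0$\\
$(d_{hl})$&$Z(g_0)$&$z^h=y^h_i$ $(i\leq k_h)$, $z^l\in U$&$\varphi_{\pi^{hl}_i}(z^l)$\\
$(e_l)$&$Z(g_0)$&$t\in\{0,1\}^2$, $z^l\in U$&$\varphi_\rho(z^l)+(t_1+t_2)(\varphi_{\rho'}-\varphi_\rho)(z^l)+\mu t_1t_2$\\
\hline
\end{tabular}
\end{center}
On its subset, each function is non-negative and differs from $H$ by an affine function. Call its zero set there a {\em cell}. The cell $(e_l)$ contains the chain of $\rho$ over $t=(0,0)$, the chain of $\rho'$ over $t=(1,0)$ and $t=(0,1)$, and, by the choice of $\mu$, at least one point over $t=(1,1)$.

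Each subset is the vertex set of a face of the convex hull of its base. Indeed, it is obtained by fixing factors at vertices, fixing $0/1$ coordinates, and minimizing $\sigma$ on $Z(g)$ or on $B$ (the minima are $1$ and $2$). Add a large multiple of an affine function exposing this face. We get, for each cell $Y_\tau$, an affine $\ell_\tau$ such that $H+\ell_\tau$ is non-negative on the whole base, with zero set $Y_\tau$. Add $\varepsilon(H+\ell_\tau)$ to the function $g_0$ or $g_l$ of the base, with one small $\varepsilon>0$ for all cells. By (D), the resulting functions $f_\tau$ are empty on $\Lambda'$ and $Z(f_\tau)=Y_\tau$. They have a common quadratic part.

Proposition \ref{super}(ii) supplies one more function with this quadratic part. Its zero set $\{\xi,\xi+u\}$, where $L'=L+\Z u$, is our last cell. The number $T$ of cells depends only on $r$.

\medskip\noindent{\bf 5. The extreme ray.} Proposition \ref{stack} gives a function $f$, empty on $\Gamma=\Lambda'\times\{s\in\Z^T:\sigma(s)=1\}$, with zero set $\bigcup Y_\tau\times\{e_\tau\}$. Select the following zeros:
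\begin{itemize}
\item in $(a)$, the $rk+2$ points generating $M$;
\item in each $(c_l)$, the $k+4$ points $e_1+e_j$ ($2\leq j\leq k+3$), $e_2+e_3$, $-e_1-e_2$, which generate $D$;
\item in each $(e_l)$, the three points with $z^l=\omega$ and $t\neq(1,1)$;
\item in each $(b_l)$, the point $\xi$, and in each $(d_{hl})$, the point with $z^h=y^h_1$, $z^l=\omega$;
\item in the last cell, $\xi$ and finally $\xi+u$.
\end{itemize}
These points $v_1,\dots,v_N$ generate $\Gamma$, and $N-2rk$ depends only on $r$. The points $v_1,\dots,v_{N-1}$ do not depend on the two data, and they span the ambient space of $\Gamma$ affinely.

The coefficient of $t_1t_2$ in $f$ is $\varepsilon\mu>0$. So, some summand $F$ from Proposition \ref{decomp} has a positive coefficient $\mu_F$ of $t_1t_2$. We assign to our data the extreme ray of $HYP_N$ spanned by $d_F$.

\medskip\noindent{\bf 6. The coefficients of $F$.} The functions $F_\tau=F(\cdot,e_\tau)$ are non-negative on $\Lambda$ and vanish on $Y_\tau$. They have a common quadratic part $Q$, a restriction of $Q_F$; and $Q_F$ is positive semidefinite, since $F\geq0$ on $\Gamma$. By the cell $(a)$ and Proposition \ref{gadget}(ii), the restriction of $Q$ to the factor $z^0$ is $\alpha_0(|z^0|^2+\beta\sigma(z^0)^2)$. By the cells $(b_l)$, $(c_l)$ and Proposition \ref{block}(i), its restriction to the factor $z^l$ is $\alpha_l|z^l|^2-\gamma_l\sigma(z^l)^2$. Since $z_j^2=z_j$ on $U$, every $F_\tau$, as a function of $z^l\in U$ alone, has the form considered in Proposition \ref{block}(ii), with $\gamma=\gamma_l$.

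The cell $(e_l)$ now gives $\gamma_l\geq0$. Suppose that $\gamma_l=0$. By Proposition \ref{block}(ii), the function $F_\tau$ of this cell vanishes on all of $U$ for $t=(0,0)$, $(1,0)$, $(0,1)$. Then it equals $\mu_F>0$ on $U$ for $t=(1,1)$, although the cell has a point there. Hence $\gamma_l>0$ for every $l\geq1$.

Apply Proposition \ref{block}(ii) to the cell $(d_{hl})$ with $z^h=y^h_i$. It gives numbers $\lambda^{hl}_{ij}$, determined by $F$, with
\begin{equation}\label{approx}
|\lambda^{hl}_{ij}-8\gamma_l\pi^{hl}_{ij}|\leq24\gamma_l .
\end{equation}
The number $\lambda^{hl}_{ij}$ differs from the coefficient of $z^h_iz^l_j$ in $Q$ by a quantity independent of $i$.

\medskip\noindent{\bf 7. The kernel of $Q_F$ has dimension $O(\sqrt k)$.} For $0\leq l\leq r$, let $E_l$ be the space of vectors $z^l$ of sum zero which are supported on the first $k_l$ coordinates. The space $E=\bigoplus E_l$ has codimension $O(1)$ in the domain of $Q_F$, so it suffices to bound the kernel of $Q|_E$. By step 6,
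\[
Q|_E=\sum_{l=0}^r\alpha_l|z^l|^2+\sum_{h<l}A^{hl}(z^h,z^l),\qquad A^{hl}(x,z)=\sum_{i,j}\lambda^{hl}_{ij}x_iz_j .
\]
Consider $A=A^{hl}$ as a bilinear form on $E_h\times E_l$. By (\ref{approx}), its Frobenius norm satisfies $\|A\|_2^2=O(\gamma_l^2k^4)$. Test it on $x=\sum_{i\leq\kappa}(e_i-e_{\kappa+i})$ and $z=\rho-\rho'$. Here $|z|^2$ is of order $k^3$ and $\sum|z_j|\leq k^2$. So, for large $k$,
\[
A(x,z)\geq\kappa\gamma_l\Bigl(8|z|^2-48\sum_j|z_j|\Bigr)\geq\kappa\gamma_l|z|^2 .
\]
Thus the operator norm satisfies $\|A\|^2\geq\kappa\gamma_l^2|z|^2/2>0$, and $\|A\|_2^2/\|A\|^2=O(\sqrt k)$.

Semidefiniteness gives $\|A^{hl}\|^2\leq4\alpha_h\alpha_l$; in particular, all $\alpha_l$ are positive. In a basis orthonormal for $\sum\alpha_l|z^l|^2$, the matrix of $Q|_E$ is $I+W$, where $W$ is symmetric and
\[
\operatorname{tr}W^2=\sum_{h<l}\frac{\|A^{hl}\|_2^2}{2\alpha_h\alpha_l}=O(\sqrt k).
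\]
The kernel is the eigenspace of $W$ for the eigenvalue $-1$, so its dimension is at most $\operatorname{tr}W^2$.

\medskip\noindent{\bf 8. Few data give the same ray.} Since $v_1,\dots,v_{N-1}$ are fixed and span affinely, the ray determines $F$ up to a positive factor, by (\ref{ident}). By (\ref{approx}) and $\gamma_l>0$, this leaves at most $7$ values for each of the $O(k^2)$ numbers $\pi^{hl}_{ij}$.

Suppose that two data give the same $d_F$, after scaling, with last points $v_N$, $v'_N$ and vectors $u$, $u'$. The affine function $Q_F(v_N-v)-Q_F(v'_N-v)$ of $v$ vanishes at $v_1,\dots,v_{N-1}$, hence identically. So, $u-u'$ lies in $\ker Q_F\cap\frac1pL$. By step 7, this group has rank $O(\sqrt k)$. Therefore there are only $p^{O(\sqrt k)}$ possibilities for $u$ modulo $L$, and hence for $L'=L+\Z u$. In all, one ray comes from at most $e^{O(k^2)}$ data.

\medskip
The logarithm of the number of lattices $L'$ is at least $r^2k^2\log k-O(k^2)$. The number of freely chosen rankings is $r^2k+\binom r2k-O(\sqrt k)$. Consequently,
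\[
\log\ray(N)\geq\frac{5r^2-r}{2}\,k^2\log k-O(k^2).
\]
Repeating a point identifies $HYP_N$ with a face of $HYP_{N+1}$, so $\ray$ is non-decreasing. Given $n$, take the largest $k$ with $N\leq n$. Then $k=n/(2r)-O(1)$ and $\log\ray(n)\geq(\frac58-\frac1{8r})n^2\log n-O(n^2)$. As $r$ is arbitrary, we have proved:

\begin{theorem}\label{rays}
The cone $HYP_n$ has at least $n^{(5/8-o(1))n^2}$ extreme rays.
\end{theorem}

We pass to polytopes of dimension exactly $n$. By (A) and (B), there are at least $2^{-n^2}\ray(n-40)$ pairwise non-similar extreme Delaunay polytopes of dimension between $1$ and $n-40$. Let $P$ be one of them, given by a function $f$ on a lattice $L$. Take $M$, $g$, $v$ from Proposition \ref{gadget} with $m=n-\dim P$, and let $w$ be the midpoint of two vertices of $P$. Then $\min_{L+w}f=-\delta<0$ and $\min_{M+v}g=\delta'>0$. So, $\delta'f(x)+\delta g(y)$ is empty on the lattice
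\[
(L\times M)\cup\bigl((L+w)\times(M+v)\bigr).
\]
Its zeros are $Z(f)\times Z(g)$ and at least one point of the second coset. Let $P'$ be their convex hull.

Let a quadratic function $h$ vanish at these zeros. For $x\in Z(f)$ we have $h(x,\cdot)=bg$, where $b$ does not depend on $x$, as the quadratic part in $y$ does not. So, $h-bg=h_0(x)+\sum_{j\geq1} y_jh_j(x)$, where all $h_j$ vanish on $Z(f)$ and those with $j\geq1$ are affine. Hence $h=af+bg$, and the additional zero gives $a\delta=b\delta'$. Thus $P'$ is extreme, of dimension $n$.

The vertices of $P'$ in the subspace $y=e_1$ span it and form a similar copy of $P$. By (A), the vertices of $P'$ span at most $2^{n(n+1)}$ affine subspaces. So, $\ext(n)\geq2^{-3n^2}\ray(n-40)$, which yields:

\begin{corollary}\label{polytopes}
There are at least $n^{(5/8-o(1))n^2}$ pairwise non-similar extreme Delaunay polytopes of dimension $n$.
\end{corollary}

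\section{Bounding the number of Delaunay polytopes}\label{upper}
A lattice is {\em stable} if its covolume is $1$ and every non-zero sublattice has covolume at least $1$ in its span. We use three published results.
\begin{enumerate}
\item[(G)] Every lattice $L$ has a filtration $0=L_0\subset\dots\subset L_s=L$ by primitive sublattices such that the projection of $L_i$ orthogonally to $L_{i-1}$ is $\delta_i$ times a stable lattice, with $\delta_1<\dots<\delta_s$ (see \cite{Gr} and section 2 of \cite{RS}).
\item[(H)] There is an absolute constant $K$ such that a stable lattice of rank $n$ has covering radius at most $\sqrt{Kn}$. Regev and Stephens-Davidowitz (\cite{RS}, section 6) derived this from the slicing conjecture, which Klartag and Lehec \cite{KL} have since proved.
\item[(I)] The Minkowski-reduced positive definite $n\times n$ matrices $C$ with $\det C\leq1$ form a set of volume $\frac2{n+1}\prod_{j=2}^n\pi^{-j/2}\Gamma(j/2)\zeta(j)=n^{n^2/4}e^{O(n^2)}$ in the coordinates $C_{ij}$, $i\leq j$ \cite{Mi}.
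\end{enumerate}
The filtration (G) was used to estimate covering radii in \cite{RS,Da}. We use it in the same way to enclose the Voronoi cell in an ellipsoid.

\begin{proposition}\label{ellipsoid}
For every lattice $L\subset\R^n$ there is a positive definite form $A$, for which $L$ has covolume $1$, such that $A(y)\leq Kn$ on the Euclidean Voronoi cell of $L$.
\end{proposition}
\begin{proof}
The filtration gives an orthogonal decomposition $y=y_1+\dots+y_s$, in subspaces of dimensions $n_i$. Put $A(y)=\sum\delta_i^{-2}|y_i|^2$; then $L$ has covolume $1$ for $A$. If $y$ is in the Voronoi cell of $L$, then $y_1+\dots+y_i$ is in that of $L_i$. Successive rounding shows that the squared covering radius of $L_i$ is at most the sum of those of its $i$ quotients. So, $\sum_{j\leq i}|y_j|^2\leq K\sum_{j\leq i}n_j\delta_j^2$. Multiply this by $\delta_i^{-2}-\delta_{i+1}^{-2}>0$, where $\delta_{s+1}^{-2}=0$, and sum over $i$.
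\end{proof}

In particular, if $x$ is a vertex of a Delaunay polytope with center $c$, and $w$ is a shortest non-zero vector of $L$, then
\begin{equation}\label{short}
A(x-c)\leq Kn,\qquad A(w)\leq4Kn .
\end{equation}

Now take $\Z^n$ as the lattice. Let $\mathcal E$ be the space of quadratic functions on $\R^n$, of dimension $\nu=\binom{n+2}2$. Give a functional $\phi\in\mathcal E^*$ the coordinates $\phi(1)$, $\phi(x_i)$, $\phi(x_ix_j)$, $i\leq j$. For $x,w\in\Z^n$, the functionals $\mathrm{ev}_x(f)=f(x)$ and $\mathrm{q}_w(f)=Q_f(w)$ have integer coordinates. The group $G$ of affine automorphisms of $\Z^n$ acts on $\mathcal E^*$ and preserves volume. Put
\[
\mathcal R=\{f\in\mathcal E:\ \mathrm{ev}_x(f)\geq0\mbox{ for }x\in\Z^n,\ \ \mathrm{q}_w(f)\geq1\mbox{ for }w\in\Z^n\setminus\{0\}\}.
\]
For $f\in\mathcal R$ the form $Q_f$ is positive definite, by Minkowski's convex body theorem. So, near $f$, the set $\mathcal R$ is defined by the finitely many inequalities which are tight at $f$. Call $f\in\mathcal R$ {\em special} if its tight functionals span $\mathcal E^*$ and $Z(f)$ spans $\R^n$ affinely. Let then $C_f$ be the cone generated by the tight functionals, and $\Pi_f$ the convex hull of them and $0$. The count has four steps.

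\medskip\noindent{\bf 1. Every Delaunay polytope comes from a face of some $C_f$.} Let $P$ be given by $f_P$, scaled so that $f_P\in\mathcal R$. If the tight functionals do not span $\mathcal E^*$, move along a line on which they are constant. As $\mathcal R$ is closed and contains no line, in one direction we reach a new tight functional, independent of the old ones. Repeating this, we reach a special $f$ with $Z(f)\supset Z(f_P)$. Viewed as a linear form on $\mathcal E^*$, $f_P$ exposes a face of $C_f$. This face contains $\mathrm{ev}_x$ exactly for $x\in Z(f_P)$, so it determines $P$.

\medskip\noindent{\bf 2. The cone $C_f$ has at most $2^\nu\nu!\vol\Pi_f$ faces.} It is pointed, since all its generators are positive on $1+|x|^2$. Triangulate it using these generators. Each maximal cone gives an integer simplex in $\Pi_f$, of volume at least $1/\nu!$. Each face of $C_f$ has the same span as a face of one of these simplicial cones.

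\medskip\noindent{\bf 3. The position of $\Pi_f$.} An interior point of $\Pi_f$ is a combination $\phi=\sum a_x\mathrm{ev}_x+\sum a'_w\mathrm{q}_w$ of all tight functionals, with positive coefficients of sum at most $1$. So, $f$ is the only minimizer of $\phi$ on $\mathcal R$, and distinct $\Pi_f$ have disjoint interiors. Put
\[
t=\sum a_x,\qquad y=\frac1t\sum a_xx,\qquad C=\sum a_x(x-y)(x-y)^T+\sum a'_www^T .
\]
Then $\phi(1)=t$, $\phi(x_i)=ty_i$ and $\phi(x_ix_j)=C_{ij}+ty_iy_j$. So, $(t,y,C)$ are coordinates, with Jacobian $t^n\leq1$. The map $x\mapsto Vx+z$ of $G$ acts by $(t,y,C)\mapsto(t,Vy+z,VCV^T)$.

The matrix $C$ is positive definite. Take $A$ from Proposition \ref{ellipsoid} for the Euclidean structure $Q_f$; its matrix has determinant $1$. Since $y$ is the barycenter, $\sum a_xA(x-y)\leq\sum a_xA(x-c)$, where $c$ is the center of $f$. The tight $w$ are shortest vectors. So, (\ref{short}) gives $\operatorname{tr}(AC)\leq4Kn$, whence $\det C\leq(4K)^n$. Therefore the orbit of $\phi$ meets
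\[
\Phi=\{(t,y,C):\ 0<t\leq1,\ y\in[0,1)^n,\ C\mbox{ reduced},\ \det C\leq(4K)^n\},
\]
and $\vol\Phi\leq n^{n^2/4}e^{O(n^2)}$ by (I).

\medskip\noindent{\bf 4. Summation.} An element of the stabilizer of a special $f$ is determined by the images of $n+1$ independent points of $Z(f)$. So, by (A), the stabilizer has order at most $2^{n(n+1)}$. By step 3,
\[
\vol\Pi_f\leq\sum_{\gamma\in G}\vol(\gamma\Pi_f\cap\Phi)\leq2^{n(n+1)}\sum_{f'\in Gf}\vol(\Pi_{f'}\cap\Phi).
\]
Sum over representatives $f$ of the orbits and use disjointness. By steps 1 and 2, the number of $G$-orbits of Delaunay polytopes is at most $2^\nu\nu!\,2^{n(n+1)}\vol\Phi$. Since $\nu!=n^{n^2}e^{O(n^2)}$, we obtain:

\begin{theorem}\label{types}
There are at most $n^{5n^2/4}e^{O(n^2)}$ affine types of $n$-dimensional Delaunay polytopes.
\end{theorem}

Affinely equivalent extreme polytopes are similar. Further, a face of $HYP_n$ is determined by the inequalities (\ref{hyp}) which are tight at a point $d$ of its relative interior. In the representation (B) of $d$, a vector $b$ is tight exactly when $\sum b_iv_i$ is a vertex. So, the face is determined by an affine type of dimension less than $n$ and by one of at most $2^{n^2}$ families of $n$ vertices. Together with section \ref{lower}, the following completes the proof of (\ref{main}).

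\begin{corollary}
The number $\ext(n)$ and the number of all faces of $HYP_n$ are at most $n^{5n^2/4}e^{O(n^2)}$.
\end{corollary}

\section{The facets of $HYP_n$}\label{facets}
For $n\geq3$, each facet is defined by exactly one vector $b$. Indeed, unit vectors give the trivial inequality. Vectors with two non-zero entries give $d_{ij}\geq0$, which is a consequence of two triangle inequalities. Any other $b$ with $\sigma(b)=1$ is determined by the ray of $(b_ib_j)_{i<j}$.

The {\em relative volume} of a full-dimensional lattice simplex is the index of the sublattice spanned by its edges. Let $\Delta_n$ be its maximum over all simplices spanned by vertices of an $n$-dimensional Delaunay polytope. By (\ref{short}) and Hadamard's inequality for the form $A$,
\[
\Delta_n\leq(4Kn)^{n/2}.
\]

We now follow the argument of Lov\'asz. Let $d$ be in the relative interior of the facet defined by $b$, and represent it as in (B). Only $b$ and the unit vectors are tight at $d$. So, the $v_i$ are affinely independent, since an integer dependency $a\neq0$ would make all $e_1+ja$, $j\in\Z$, tight. They are thus an affine basis of the lattice, and $v=\sum b_iv_i$ is another vertex. If $b_i\neq0$, then replacing $v_i$ with $v$ gives a simplex of relative volume $|b_i|$. Hence
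\[
|b_i|\leq\Delta_{n-1}\qquad\mbox{and}\qquad\fct(n)\leq(2\Delta_{n-1}+1)^n .
\]

For the lower bounds, let $m=n-3$ be large. The function $f_1=\sum x_i(x_i-1)+\sigma(x)(\sigma(x)-1)$ is empty on $\Z^m$, with zero set $S=\{0,e_1,\dots,e_m\}$. Its minimum is $-m/(m+1)$ and $Q_{f_1}(x)\geq|x|^2$, so $\{f_1\leq0\}$ lies in a unit ball. Choose a prime $p$ between $\frac14(\sqrt m/9)^m$ and $\frac12(\sqrt m/9)^m$. By (F) and Proposition \ref{super}(i), $f_1$ is empty, with zero set $S$, on at least $p^{m-1}/2$ superlattices $L'$ of index $p$. In particular, $\Delta_m\geq p$.

For each such $L'$, Propositions \ref{super}(ii) and \ref{stack} give a Delaunay polytope with exactly $n$ vertices: the set $S$ in one layer and $\{0,u\}$ in another, where $L'=\Z^m+\Z u$. Let $d\in HYP_n$ be their hypermetric. By (\ref{ident}), the vectors tight at $d$ are the sums of a unit vector and an integer affine dependency $a$ of the vertices. If $a_i$ and $a_u$ denote the coefficients of the vertices $e_i$ and $u$, then
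\[
a_1e_1+\dots+a_me_m+a_uu=0,
\]
and the coefficients sum to zero in each layer. So, non-zero dependencies exist; in each of them $a_u$ is a non-zero multiple of $p$; and each of them determines $u$.

It follows that $d$ is on the boundary of $HYP_n$. By (C), it lies on a facet whose vector $b$ is a unit vector plus a non-zero dependency. This $b$ has an entry of absolute value at least $p-1$, and it leaves at most $n$ possibilities for $u$, hence for $L'$. So, $\fct(n)\geq p^{m-1}/(2n)$. We have proved:

\begin{theorem}
\begin{enumerate}
\item[(i)] The cone $HYP_n$ has $n^{n^2/2}e^{O(n^2)}$ facets.
\item[(ii)] The maximum of $|b_i|$ over its facets is $n^{n/2}e^{O(n)}$.
\item[(iii)] The largest relative volume of an $n$-dimensional Delaunay simplex is $n^{n/2}e^{O(n)}$.
\end{enumerate}
\end{theorem}

Delaunay simplices of super-exponential volume were first constructed by Santos, Sch\"urmann and Vallentin \cite{SSV}; the new point in (iii) is the matching upper bound.

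\section{Final remarks}
The slicing theorem affects only our error terms. Theorem 6.2 of \cite{RS} gives (H) with $K=16(\log n+10)^2$ without using it, and this leaves all the leading constants unchanged.

The two constants in (\ref{main}) differ by a factor of two, and we do not know whether $\log\ext(n)/(n^2\log n)$ converges. Our bounds are asymptotic, so they do not decide whether the list of $27$ polytopes in dimension eight is complete.

\end{document}
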